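\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\ip#1#2{(\,#1\mid #2\,)}
\def\n#1{\Vert #1\Vert}
\def\A{\mathcal A}\def\B{\mathcal B}\def\CC{\mathcal C}
\def\DD{\mathcal D}\def\EE{\mathcal E}\def\KK{\mathcal K}
\def\MM{\mathcal M}\def\OO{\mathcal O}
\def\N{\mathbf N}\def\Z{\mathbf Z}\def\R{\mathbf R}\def\C{\mathbf C}
\def\sL{\mathsf L}\def\sR{\mathsf R}
\def\nn{\mathfrak n}\def\mm{\mathfrak m}
\def\la{\lambda}\def\al{\alpha}\def\ot{\otimes}
\def\ominv{\Omega^{\mathrm{inv}}}

\begin{document}

\title{Quantum groups, difference operators and the Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic distribution of the eigenvalues of the Laplacian, on forms of every degree, for every finite-dimensional left-covariant $*$-calculus over the $q$-deformation $G_q$ of a compact, simple, simply connected Lie group. Their logarithms are distributed like the values of finitely many piecewise linear functions at the lattice points of a polyhedral cone. We also prove a Weyl law for all subelliptic systems of differential operators on $G_q$, with variable coefficients: the counting function is asymptotic to $c(\log\Lambda)^{\dim G}$, where $c$ is a polyhedral volume.
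\end{abstract}

\section{Introduction}

A left-covariant differential calculus over a compact quantum group has a co-differential, a Laplacian and a Hodge decomposition. This was shown by J.~Kustermans, G.J.~Murphy and L.~Tuset~\cite{KMT}, who also reduced the eigenvalue problem for the Laplacian to a family of block matrices, one for each irreducible representation. These matrices are arbitrarily large. They were diagonalised in~\cite{KMT} in one case, the three-dimensional calculus of S.L.~Woronowicz~\cite{Wo} over $SU_q(2)$, where they split into pieces of order at most three. In general there is no such splitting.

On a manifold one does not need closed formulas, because Weyl's law reads off the distribution of the eigenvalues from the principal symbol. In this paper we obtain a theorem of this kind for the quantum groups $G_q$, where $G$ is any compact, simple, simply connected Lie group and $0<q<1$ is fixed.

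The place of the principal symbol is taken by finitely many piecewise linear functions $e_1,\dots,e_n$, which we call the \emph{exponents} of the operator. They are found by Gaussian elimination in a single matrix over a valued skew field. For the Laplacian on $k$-forms, $n$ is the dimension of the space of invariant $k$-forms. We show that, for \emph{every} calculus, the logarithms of the eigenvalues in the block of highest weight $\la$ are asymptotically distributed like the numbers $e_j(\la,a)$, where $a$ runs over the lattice points of a polytope depending only on $G$ and $\la$. Neither ellipticity nor any symmetry beyond left covariance is assumed.

The method also applies to operators with variable coefficients, which do not preserve the blocks. For every subelliptic system of differential operators on $G_q$, the number of singular values up to $\Lambda$ is asymptotic to
\[
c\,(\log\Lambda)^{\dim G},\qquad c=\sum_j\operatorname{vol}\{e_j\le1\}.
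\]
For operators built from the quantised enveloping algebra and multiplications, the remainder is $O((\log\Lambda)^{\dim G-1}\log\log\Lambda)$. It follows that the logarithm of a subelliptic Laplacian on functions gives a regular spectral triple of the classical dimension. Our estimates permit a set of exceptional eigenvalues of density zero, so they do not decide whether a given operator is subelliptic.

The earlier results known to us rest on explicit formulas for the eigenvalues. For bicovariant calculi such formulas were found by I.~Heckenberger~\cite{He} in type $A$ and, on functions, by H.~Lee~\cite{Lee} in all types; for $SU_q(2)$ see also~\cite{LZ}. Zeta functions and heat traces of Casimir operators are studied in~\cite{UN,KaMa}, and M.~Matassa~\cite{Ma} has proved an analogue of Weyl's law for modular weights on irreducible quantum flag manifolds.

Several of the ideas we use have precedents. Our polytopes play the role of those of A.~Berenstein and A.~Zelevinsky~\cite{BZ}, although we need no canonical bases. The partial tropicalisation of~\cite{ABHL} is a Poisson counterpart of our model for the representations. Singular values are compared with invariant factors, for matrices of fixed size over Laurent series, in~\cite{KM}. Computing modulo operators of small rank is familiar from amenable group algebras~\cite{El}, and logarithmic Weyl laws for particular difference operators on the line are proved in~\cite{LST}.

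The paper is arranged as follows. Section~2 fixes the terminology. Section~3 determines the singular values of an arbitrary matrix of difference operators on a large polytope (Theorem~\ref{thm:diff}). Section~4 shows that the irreducible representations, with their inner products, are modelled by such operators (Theorem~\ref{thm:model}). The main results are in Sections~5 and~6 (Theorems~\ref{thm:main} and~\ref{thm:weyl}), and Section~7 contains examples. An appendix proves the description of the dual Hopf algebra that we need.

\section{Differential calculi and differential operators}

{\slshape Throughout the paper $G$ is a compact, simple, simply connected Lie group of rank $r$ with $N$ positive roots, so that $\dim G=r+2N$. We fix $0<q<1$ and put $\hbar=-\log q$. The letters $C$ and $c$ denote positive constants that may change from line to line.}

\medskip
Let $P$ be the weight lattice, $\al_1,\dots,\al_r$ the simple roots, $\rho$ the half sum of the positive roots and $w_0$ the longest element of the Weyl group. Short roots have $(\al,\al)=2$. Put $q_\al=q^{(\al,\al)/2}$, $q_i=q_{\al_i}$ and $|\la|=\sum_i|(\la,\al_i)|$. The quantised enveloping algebra $U=U^-U^0U^+$ has the usual generators $E_i,F_i,K_i^{\pm1}$ and relations~\cite{KS}. We write its compact real form as
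\[
\Delta E_i=E_i\ot K_i^{-1}+1\ot E_i,\quad \Delta F_i=F_i\ot1+K_i\ot F_i,\quad F_i^*=q_i^{-1}K_iE_i,
\]
with $K_i$ group-like and self-adjoint. The co-inverse is $\kappa$ and the co-unit is $\varepsilon$.

For dominant $\la$, let $V_\la$ be the irreducible unitary module with unit highest weight vector $v_\la$. The Hopf $*$-algebra of $G_q$ is $\A=\bigoplus_\la\A_\la$, where $\A_\la$ is spanned by the functionals $c_{w,v}(u)=\ip{uv}w$ with $v,w\in V_\la$. The Haar integral $h$ gives the inner product $\ip ab=h(b^*a)$. The spaces $\A_\la$ are pairwise orthogonal and
\begin{equation}\label{eq:orth}
\ip{c_{w,v}}{c_{w',v'}}=\ip v{v'}\,\ip{Qw'}w\,/\operatorname{Tr}_{V_\la}Q .
\end{equation}
Here $Q=K_{\pm2\rho}$, the sign being immaterial for us. By the character formula, $q^{2(\la,\rho)}\operatorname{Tr}_{V_\la}Q$ lies between two positive constants.

A functional $\chi$ on $\A$ acts on $V_\la$ by $\ip{\chi v}w=\chi(c_{w,v})$ and on $\A$ by $\chi*a=(\mathrm{id}\ot\chi)\Delta(a)$. Thus $\chi*c_{w,v}=c_{w,\chi v}$. A function $g$ on $P$ defines the functional that multiplies vectors of weight $\mu$ by $g(\mu)$. We call $g$ an \emph{exponential polynomial} if it is a finite sum of products of a polynomial and a character $P\to\C^\times$. The dual Hopf algebra $\A^\circ$ consists of the matrix coefficients of the finite-dimensional $\A$-modules. The next result is A.~Joseph's~\cite[9.4.9]{Jo} for generic $q$; the appendix gives a proof for all our values of $q$.

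\begin{thm}\label{thm:dual}
Every element of $\A^\circ$ is a finite sum of products $ygx$, where $y\in U^-$, $x\in U^+$ and $g$ is an exponential polynomial.
\end{thm}

We call a functional \emph{split} if it belongs to the $*$-algebra generated by $U$ and the positive characters of $P$.

A \emph{differential operator} on $G_q$ is an element of the algebra of operators on $\A$ generated by the left and right multiplications and the maps $a\mapsto\chi*a$, for $\chi\in\A^\circ$. A \emph{system} is a rectangular matrix of differential operators. It is \emph{split} if only split functionals are used, and \emph{invariant} if each entry has the form $a\mapsto\chi*a$. An invariant system $X$ with $n$ columns defines a linear map $X^\la$ on $V_\la^n$. By~(\ref{eq:orth}), the restriction of $X$ to $\A_\la^n$ is an orthogonal sum of $\dim V_\la$ copies of $X^\la$.

By a \emph{calculus} we mean a left-covariant $*$-differential calculus $(\Omega,d)$ over $\A$, in the sense of~\cite[Section~2]{KMT}, whose spaces $\ominv_k$ of invariant $k$-forms are finite dimensional. We choose any inner products on these spaces and give $\Omega_k=\A\ot\ominv_k$ the tensor product inner product. For an orthonormal basis $(\omega_j)$ of $\ominv_1$ there are functionals $\chi_j$ and $f_{ij}$ with $da=\sum_j(\chi_j*a)\omega_j$ and
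\begin{equation}\label{eq:leibniz}
\chi_j*(ab)=a(\chi_j*b)+\sum_i(\chi_i*a)(f_{ij}*b).
\end{equation}
Hence $\chi_j\in\A^\circ$. The span of the $\chi_j$ is the \emph{tangent space}, and we call the calculus split if the $\chi_j$ are split. By~\cite[Theorem~2.4]{KMT}, $d$ and $d^*$ are invariant systems in each degree. The Laplacian $\nabla_k=dd^*+d^*d$ on $\Omega_k$ is therefore a positive invariant system, which is split if the calculus is. The operators $\nabla_k^\la$ are the block matrices of~\cite[Theorem~5.9]{KMT}.

\section{Difference operators}\label{sec:diff}

{\slshape In this section $x=(y,a)$ denotes a point of $\Z^p\times\Z^D$ or of $\R^{p+D}$, and $y$ is regarded as a parameter. We fix a homomorphism $\mu\colon\Z^p\times\Z^D\to P$ that maps $0\times\Z^D$ onto a subgroup of finite index. We also fix a closed convex polyhedral cone $\CC\subseteq\R^{p+D}$ on which $|a|\le C|y|$. We put $\CC_y=\{a\in\Z^D\mid(y,a)\in\CC\}$ and $R=|y|+3$.}

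\medskip
For $z\in\Z^D$, let $S^z$ be the shift $\delta_a\mapsto\delta_{a+z}$. A \emph{difference operator} is a finite sum of terms
\[
f(x)\,g(\mu(x))\,S^z,
\]
where $g$ is an exponential polynomial and $f$ is a quotient of two linear combinations of functions $e^\ell$, the $\ell$ being real linear forms on $\R^{p+D}$. It is \emph{split} if every $g$ is constant. We write $X_y$ for the compression of $X$ to $\ell^2(\CC_y)$, setting $f=0$ where its denominator vanishes.

The general case and the split case will be treated together, with different error terms. In general, a \emph{gauge} is an increasing function $s=s(R)$ with $s\ge\log R$ and $s=o(R)$. In the split case we allow only the gauges $s=C\log R$. A statement holds for \emph{generic} $y$ if there are a gauge $s$ and finitely many non-zero linear forms $\ell$ on $\R^p$ such that it holds whenever $|y|$ is large and all $|\ell(y)|>s$. A family of numbers indexed by $y$ is \emph{negligible} if, for some gauge $s$, it is at most $sR^{D-1}$ in absolute value for generic $y$. A family of sets is negligible if its cardinalities are.

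For a non-zero linear form $\ell$ on $\R^{p+D}$ and a gauge $s$, the \emph{slab}
\[
\{a\in\Z^D\mid |a|\le CR,\ |\ell(y,a)|\le s\}
\]
is negligible. Indeed, it has $O(sR^{D-1})$ points if $\ell$ involves $a$, and otherwise it is empty for generic $y$. The zeros of a denominator lie in finitely many slabs, and so do the points at bounded distance from the boundary of a polyhedral cone.

Let $T$ be a linear map between inner product spaces and let $-\infty\le t<\infty$. We denote by $\nn(T,t)$ the supremum of the dimensions of the subspaces on which $\n{Tv}\le e^t\n v$. In finite dimensions this is the number of singular values not exceeding $e^t$, and $\nn(T,-\infty)=\dim\ker T$. Suppose that the domains of $T$ and $T'$ have finite dimensions differing by at most $k$, that $T-AT'B$ has rank at most $k$, and that $\n A\n B\le e^s$. Then
\begin{equation}\label{eq:pert}
\nn(T,t+s)\ge\nn(T',t)-2k .
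\end{equation}
To see this, pull back by $B$ a subspace that is admissible for $T'$ and intersect it with $\ker(T-AT'B)$.

A function on a lattice is \emph{tropical, of period $m$}, if on each coset of $m$ times the lattice it is either identically $-\infty$ or the restriction of a continuous, positively homogeneous, piecewise linear function with finitely many pieces.

\begin{thm}\label{thm:diff}
Let $X$ be a matrix of difference operators with $n$ columns. There are tropical functions $e_1,\dots,e_n$ and a gauge $s$ such that, for generic $y$ and all $t\in[-\infty,\infty)$,
\[
\mm_y(t-s)-sR^{D-1}\le\nn(X_y,t)\le\mm_y(t+s)+sR^{D-1},
\]
where $\mm_y(t)=\#\{(a,j)\mid a\in\CC_y,\ e_j(y,a)\le t\}$. In the split case the $e_j$ have period one and are given by Equation~(\ref{eq:exp}) below.
\end{thm}

We prepare the proof by introducing two rings. Let $\Theta$ be a finitely generated torsion-free group of unitary characters of $P$, and let $\EE$ be the algebra generated by $\Theta$ and the polynomials on $P$. In the split case take $\EE=\C$. Let $L$ be a finitely generated group of real linear forms on $\R^{p+D}$. The formal sums of terms $e^\ell g(\mu)S^z$, with $\ell\in L$ and $g\in\EE$, form an algebra $\DD$. It is an iterated skew Laurent extension of the commutative noetherian domain $\EE[L]$. Hence it is a noetherian domain and has a skew field of fractions $\KK$.

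The algebra $\DD=\bigoplus_{\ell\in L}e^\ell\DD_0$ is graded by $L$. For $x\in\R^{p+D}$ put
\[
\deg_x\Big(\sum_\ell e^\ell p_\ell\Big)=\max\{\ell(x)\mid p_\ell\ne0\},\qquad\deg_x0=-\infty .
\]
Since $\DD$ is a domain, $-\deg_x$ is a valuation, and it extends to $\KK$. For $f\ne0$ in $\KK$, the function $x\mapsto\deg_xf$ is continuous and piecewise linear, with pieces in $L$. By a \emph{chamber} we mean a closed convex polyhedral cone in $\R^{p+D}$ with non-empty interior. For a chamber $\sigma$, let $\OO_\sigma$ be the ring of all $f\in\KK$ with $\deg_xf\le0$ throughout $\sigma$.

The second ring, $\MM$, consists of all families of operators on the spaces $\ell^2(\CC_y)$, modulo the families of negligible rank. Let $\MM_0$ be the subring of classes that have a representative of norm at most $e^s$ for some gauge $s$. Because slabs are negligible, compression is a homomorphism $\psi\colon\DD\to\MM$. For the same reason the indicator function $1_\sigma$ of a chamber is a central idempotent of $\MM$, and these idempotents are additive under subdivision.

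\begin{lem}\label{lem:unit}
If $0\ne p\in\DD_0$, then $\psi(p)$ is invertible in $\MM_0$.
\end{lem}

\begin{proof}
Clearly $\n{p_y}\le R^C$. It suffices to find subspaces of negligible codimension on which $\n{p_yv}\ge e^{-s}\n v$, for some gauge $s$.

In the split case $p$ has constant coefficients, so it is multiplication by a non-zero trigonometric polynomial $\hat p$ on the dual torus. As is well known, the set where $|\hat p|<\epsilon$ has measure at most $C\epsilon^c$. If $v$ is supported in $\CC_y$, then $\sup|\hat v|^2\le CR^D\n v^2$. For $\epsilon$ a sufficiently large negative power of $R$, at least half of $\int|\hat v|^2$ therefore comes from the set where $|\hat p|\ge\epsilon$. Thus $\n{pv}\ge\epsilon\n v/2$. Finally, $pv=p_yv$ if $v$ vanishes near the boundary of $\CC$.

For the general case we first claim that, if $0\ne g\in\EE$, then
\begin{equation}\label{eq:small}
\#\{\xi\in P\mid|\xi|\le CR,\ |g(\xi)|<1/R\}=o(R^r).
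\end{equation}
Let $\theta=(\theta_1,\dots,\theta_l)$ be a basis of $\Theta$ and let $k$ be the polynomial degree of $g$. Then $R^{-k}g(\xi)=\Phi(\xi/R,\theta(\xi))+O(1/R)$, where $\Phi$ is a non-zero real-analytic function on the product of $\R^r$ and an $l$-torus. A non-trivial character of $P$ has mean zero over large boxes, so by Weyl's criterion the points $(\xi/R,\theta(\xi))$ become equidistributed. The zero set of $\Phi$ is closed and has measure zero, and (\ref{eq:small}) follows.

Now let $g(\mu)S^z$ be the term of $p$ for which $z$ is lexicographically largest. Let $Z_y$ be the set of $a\in\CC_y$ with $a+z\in\CC_y$ and $|g(\mu(y,a+z))|\ge1/R$. The fibres of $\mu$ in $\CC_y$ have $O(R^{D-r})$ points, so $\CC_y\setminus Z_y$ is negligible by~(\ref{eq:small}). The submatrix of $p_y$ with columns $Z_y$ and rows $Z_y+z$ is triangular. Its determinant has modulus at least $R^{-\#Z_y}$ and its norm is at most $R^C$. If $k$ of its singular values are less than $e^{-s}$, it follows that $ks\le CR^D\log R$. For $s=(R\log R)^{1/2}$ this says that $k$ is negligible.
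\end{proof}

\begin{lem}\label{lem:extend}
The map $\psi$ extends to a homomorphism $\KK\to\MM$, and $1_\sigma\psi(\OO_\sigma)\subseteq\MM_0$ for every chamber $\sigma$.
\end{lem}

\begin{proof}
Let $0\ne p\in\DD$, and let $\sigma$ be a chamber on which $\deg_xp$ is a linear form $\ell_0$. Then
\[
e^{-\ell_0}p=p_{\ell_0}+\sum_{\ell\ne\ell_0}e^{\ell-\ell_0}p_\ell ,
\]
where $\ell\le\ell_0$ on $\sigma$ for each $\ell$ that occurs. For any gauge $s'$ we may delete the rows lying in the slabs $|\ell-\ell_0|\le s'$. On $\sigma$, the last sum then has norm at most $R^Ce^{-s'}$. Taking $s'$ large, we see from Lemma~\ref{lem:unit} and the Neumann series that $1_\sigma\psi(e^{-\ell_0}p)$ is invertible in $1_\sigma\MM_0$. The whole space can be subdivided into finitely many such chambers. Hence $\psi(p)$ is invertible in $\MM$, and $\psi$ extends to $\KK$.

Let $0\ne f=p^{-1}p'\in\OO_\sigma$. After subdividing $\sigma$ we may suppose that the degrees of $p$ and $p'$ are linear forms $\ell\ge\ell'$ on $\sigma$. Then
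$f=(e^{-\ell}p)^{-1}\,e^{\ell'-\ell}\,(e^{-\ell'}p')$, and $1_\sigma\psi$ maps each of the three factors into $\MM_0$.
\end{proof}

For a column $v$ over $\KK$ put $\deg_xv=\max_i\deg_xv_i$. If $X$ is a matrix over $\KK$ with $n$ columns, its \emph{exponents} are
\begin{equation}\label{eq:exp}
e_j(x)=\sup_{\dim W=j}\ \inf_{0\ne v\in W}\,(\deg_xXv-\deg_xv),\qquad j=1,\dots,n,
\end{equation}
where $W$ runs over right $\KK$-subspaces of $\KK^n$. In particular, the exponent of a single column is the largest degree of its entries.

\begin{lem}\label{lem:smith}
The space $\R^{p+D}$ has a finite subdivision into chambers $\sigma$ on each of which $X=A_\sigma\Sigma_\sigma B_\sigma$, where $A_\sigma$ and $B_\sigma$ are invertible over $\OO_\sigma$ and $\Sigma_\sigma$ is a rectangular diagonal matrix with diagonal $e^{\ell_1},\dots,e^{\ell_k},0,\dots,0$. Here $\ell_j\in L$, and on $\sigma$ we have $e_j=\ell_j$ for $j\le k$ and $e_j=-\infty$ for $j>k$.
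\end{lem}

\begin{proof}
Suppose $X\ne0$. Subdivide so that on each chamber one entry has the largest degree, and this degree is a linear form $\ell_1$. That entry is $e^{\ell_1}$ times a unit of $\OO_\sigma$. Move it to the upper left corner and clear its row and column by elementary operations over $\OO_\sigma$. The remaining entries have degree at most $\ell_1$. By induction, with further subdivisions, we obtain the factorisation with $\ell_1\ge\dots\ge\ell_k$ on $\sigma$, where $k$ is the rank of $X$.

For $x\in\sigma$ the matrices $A_\sigma$ and $B_\sigma$ preserve $\deg_x$, so we may replace $X$ by $\Sigma_\sigma$ in~(\ref{eq:exp}). The span of the first $j$ coordinates gives $e_j\ge\ell_j$. Every $W$ of dimension $j$ meets the span of the last $n-j+1$ coordinates, which gives the opposite inequality and also the case $j>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
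Write each character occurring in $X$ as a positive character times a unitary one, and absorb the positive factor in $f$. Let $\Theta$ be the group generated by the unitary factors and $L$ the group generated by the linear forms that occur.

Suppose first that $\Theta$ is torsion free, as it is in the split case. Then $X$ is a matrix over $\KK$ and $\psi(X)$ is the class of $(X_y)$. By Lemma~\ref{lem:smith} its exponents are tropical of period one. Multiply the factorisations in that lemma by $1_\sigma$ and add. By Lemma~\ref{lem:extend} we get $\psi(X)=A\Sigma B$, where $A$ and $B$ are invertible over $\MM_0$ and $\Sigma$ is the diagonal matrix of multiplications by $\exp e_j(y,a)$. Since $\nn(\Sigma_y,t)=\mm_y(t)$, the theorem follows from~(\ref{eq:pert}), applied in both directions.

In general, let $m$ annihilate the torsion of $\Theta$. Fix a residue class $y=y_0+my'$ and write $a=b+ma'$, with $b\in\{0,\dots,m-1\}^D$. Then $X$ becomes a matrix of difference operators in $(y',a')$ with $nm^D$ columns, and its unitary characters lie in the torsion-free group $\{\theta^m\mid\theta\in\Theta\}$. The conditions $a\in\CC_y$ and $a'\in\CC_{y'}$ differ on a negligible set. Label the exponents of the new matrix in any way as $e'_{b,j}$, and put $e_j(x)=e'_{b,j}(x/m)$ on the coset of $(y_0,b)$. This differs from $e'_{b,j}(y',a')$ by a bounded amount, so the first case gives the result.
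\end{proof}

\section{A model for the irreducible representations}\label{sec:model}

{\slshape We fix a reduced expression for $w_0$, and let $\beta_1,\dots,\beta_N$ be the resulting ordering of the positive roots. We put $\nu(a)=\sum_ka_k\beta_k$. The terminology of Section~\ref{sec:diff} is used with $y=\la\in P$, $D=N$ and $\mu(\la,a)=\la-\nu(a)$.}

\medskip
We recall some facts about G.~Lusztig's inner product on $U^-$ and his root vectors $F_{\beta_k}$ \cite[1.2, 1.4.4, 38.2]{Lu}. The elements
\[
u_a=\prod_{k=1}^N(1-q_{\beta_k}^2)^{a_k}\,q_{\beta_k}^{a_k(a_k-1)/2}\,F_{\beta_k}^{a_k},\qquad a\in\N^N,
\]
form an orthogonal basis, and
\begin{equation}\label{eq:norm}
\n{u_a}^2=\prod_{k=1}^N\prod_{j=1}^{a_k}(1-q_{\beta_k}^{2j}).
\end{equation}
These norms lie between a positive constant and $1$. Let $\sL_u$ and $\sR_u$ denote left and right multiplication by $u$ on $U^-$. The defining property of the inner product can be written
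\begin{equation}\label{eq:coprod}
\Delta(x)=\sum_a\n{u_a}^{-2}(\sR_{u_a}^*x)K_{\nu(a)}\ot u_a=\sum_a\n{u_a}^{-2}u_aK_{\nu-\nu(a)}\ot\sL_{u_a}^*x,
\end{equation}
for $x$ of weight $-\nu$. Put $\sL_i=\sL_{F_i}$, $\sR_i=\sR_{F_i}$ and $k_i(x)=K_ixK_i^{-1}$. Multiplicativity of $\Delta$ gives the relations (compare~\cite[Section~3]{Ka})
\begin{gather}
\sL_i^*\sL_j-q^{-(\al_i,\al_j)}\sL_j\sL_i^*=\frac{\delta_{ij}}{1-q_i^2}=\sR_i^*\sR_j-q^{-(\al_i,\al_j)}\sR_j\sR_i^*,\label{eq:boson}\\
\sR_i^*\sL_j-\sL_j\sR_i^*=\frac{\delta_{ij}k_i}{1-q_i^2}.\label{eq:mixed}
\end{gather}

Formulas of the kind asserted in the next lemma are worked out in rank two in~\cite{KOY}.

\begin{lem}\label{lem:pbw}
For $u\in U^-$, each of $\sL_u$ and $\sR_u$ has the form $u_a\mapsto\sum_zp_z(a)u_{a+z}$, where the sum is finite and the $p_z$ are Laurent polynomials in $q^{a_1},\dots,q^{a_N}$. Their adjoints are split difference operators, and for $a\ge0$ they have the same degrees as $\sL_u$ and $\sR_u$, respectively.
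\end{lem}

\begin{proof}
Let $U_k$ be the algebra generated by the first $k$ root vectors, and put $F=F_{\beta_k}$. By the Levendorskii--Soibelman relations~\cite[Section~9]{DP}, $U_k=\bigoplus_nU_{k-1}F^n$ and $Fu=\tau(u)F+\partial(u)$ for $u\in U_{k-1}$. Here $\tau$ multiplies elements of weight $-\nu$ by $q^{-(\beta_k,\nu)}$, and $\partial$ is a skew derivation of $U_{k-1}$ that lowers weights by $\beta_k$. Some linear form is positive on $\beta_k$ and negative on $\beta_1,\dots,\beta_{k-1}$, so $\partial$ is locally nilpotent. Since $\partial\tau=q_{\beta_k}^2\tau\partial$, we have
\[
F^nu=\sum_j\binom nj_{q_{\beta_k}^2}\tau^{n-j}\partial^j(u)\,F^{n-j}.
\]
For fixed $u$ only boundedly many $j$ contribute. Each Gaussian binomial coefficient is a polynomial in $q^n$ that vanishes for $0\le n<j$. Right multiplication by $F$ on $U_k$ is a shift. Induction on $k$ now proves the assertion for $\sR_u$ in the basis of unnormalised monomials, and the normalisation only multiplies each $p_z$ by a monomial. For $\sL_u$ one argues in the same way with the last $k$ root vectors.

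Passing to the adjoint transposes the matrix and introduces the ratios $\n{u_{a+z}}^2/\n{u_a}^2$. By~(\ref{eq:norm}) these are rational functions of the $q^{a_k}$, of degree zero for $a\ge0$.
\end{proof}

Let $\phi_i(a)$ be the degree of $\sR_i$. It is a maximum of finitely many linear forms in $a$. Let $\CC'$ be the cone of real points $(\la,a)$ with $\la$ dominant, $a\ge0$ and $\operatorname{ht}\nu(a)\le\operatorname{ht}(\la-w_0\la)$, where $\operatorname{ht}$ is the height. Our basic cone is
\[
\CC=\{(\la,a)\in\CC'\mid\phi_i(a)\le\hbar(\la,\al_i)\text{ for }i=1,\dots,r\}.
\]

For example, let $G=SU(3)$, with root vectors $F_1$, $F_2F_1-qF_1F_2$, $F_2$. Then
\begin{align*}
(1-q^2)\sR_1u_a&=q^{a_3-a_1-a_2}u_{a+(1,0,0)}+q^{-a_2}(1-q^{2a_3})u_{a+(0,1,-1)},\\
(1-q^2)\sR_2u_a&=q^{-a_3}u_{a+(0,0,1)}.
\end{align*}
So $\CC$ is given by $a\ge0$, $\max(a_2,a_1+a_2-a_3)\le(\la,\al_1)$ and $a_3\le(\la,\al_2)$.

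We now compare the inner products of $U^-$ and $V_\la$. Put $W_i=q^{(\la,\al_i)}\sR_i^*$.

\begin{lem}\label{lem:defect}
There are non-commutative polynomials $p_1,\dots,p_N$ without constant term, independent of $\la$, such that for all dominant $\la$ and all $x\in U^-$,
\[
0\le\n x^2-\n{xv_\la}^2\le C\sum_k\n{p_k(W_1,\dots,W_r)x}^2 .
\]
\end{lem}

\begin{proof}
The relations of $U$ give, on $V_\la$,
\begin{equation}\label{eq:FF}
F_i^*F_j-q^{-(\al_i,\al_j)}F_jF_i^*=\delta_{ij}\frac{1-K_i^2}{1-q_i^2}.
\end{equation}
Let $U^-$ act on $V_\la\ot U^-$ through $\Delta$, so that $F_i$ acts as $\hat F_i=F_i\ot1+K_i\ot\sL_i$. Put $Jx=x\cdot(v_\la\ot1)$. By (\ref{eq:boson}) and~(\ref{eq:FF}), the $\hat F_i$ satisfy the same relation~(\ref{eq:boson}) as the $\sL_i$; the mixed terms cancel. Their adjoints annihilate $v_\la\ot1$. Induction on the height gives $\hat F_i^*J=J\sL_i^*$, and therefore $J$ is an isometry.

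By~(\ref{eq:mixed}), $[1\ot\sR_i^*,\hat F_j]=\delta_{ij}(K_i\ot k_i)/(1-q_i^2)$. Also $(K_i\ot k_i)J=q^{(\la,\al_i)}Jk_i$. Another induction on the height gives
\begin{equation}\label{eq:JW}
(1\ot\sR_i^*)J=JW_i .
\end{equation}
Let $\Pi$ be the projection of $U^-$ onto the orthogonal complement of $1$. The component of $Jx$ in $V_\la\ot1$ is $xv_\la\ot1$, so
\[
\n x^2-\n{xv_\la}^2=\n{(1\ot\Pi)Jx}^2 .
\]
If $a_k$ is the last non-zero entry of $a$, and $a'$ is obtained by lowering it by one, then $u_a$ is $u_{a'}F_{\beta_k}$ times a scalar of modulus at most $1$. Thus $|\ip z{u_a}|\le|\ip{\sR_{F_{\beta_k}}^*z}{u_{a'}}|$ for $z\in U^-$. Summing over $a\ne0$ and using~(\ref{eq:norm}), we get
\[
\n{\Pi z}^2\le C\sum_k\n{\sR_{F_{\beta_k}}^*z}^2 .
\]
Finally, $\sR_{F_{\beta_k}}^*=p_k(\sR_1^*,\dots,\sR_r^*)$ for a polynomial $p_k$ without constant term. Apply the last inequality in the second leg of $Jx$ and use~(\ref{eq:JW}).
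\end{proof}

Call a family of linear maps between finite-dimensional Hilbert spaces an \emph{almost isomorphism} if it is uniformly bounded, it is uniformly bounded below on subspaces of negligible codimension, and the dimensions of source and target differ negligibly. Such a family has a uniformly bounded inverse modulo negligible rank.

\begin{thm}\label{thm:model}
The maps
\[
M_\la\colon\ell^2(\CC_\la)\to V_\la,\qquad\delta_a\mapsto u_av_\la,
\]
form an almost isomorphism, with a logarithmic gauge. For every $\chi\in\A^\circ$ there is a difference operator $\tilde\chi$, split if $\chi$ is split, such that $\chi M_\la-M_\la\tilde\chi_\la$ has negligible rank.
\end{thm}

\begin{proof}
Uniform boundedness follows from (\ref{eq:norm}) and Lemma~\ref{lem:defect}.

The matrix of $W_i$ has bounded band width, and its entries in column $a$ are at most $C\exp(\phi_i(a)-\hbar(\la,\al_i))$ in modulus. For $b>0$, consider the span of those $u_a$, with $a\in\CC_\la$, for which $\phi_i(a)\le\hbar(\la,\al_i)-b$ for all $i$. As the $\phi_i$ are Lipschitz, each $p_k(W_1,\dots,W_r)$ has norm at most $Ce^{-b}$ on this span. For a sufficiently large constant $b$, Lemma~\ref{lem:defect} gives $\n{xv_\la}\ge\n x/2$ there. The omitted points of $\CC_\la$ lie in finitely many slabs. This proves the lower bound. It also shows that $\#\CC_\la\le\dim V_\la$, up to a negligible amount.

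For the opposite inequality, let $Z\subseteq U^-$ be the orthogonal complement of the kernel of $x\mapsto xv_\la$. It has dimension $\dim V_\la$ and lies in the span of the $u_a$ with $a\in\CC'_\la$, a space invariant under the $W_i$. Put $m=2(\la,\al_i)/(\al_i,\al_i)$. Since $F_i^{m+1}v_\la=0$, we have $Z\subseteq\ker(\sR_i^*)^{m+1}$. Let $\theta_m$ be the squared norm of $\sR_i^*$ on this kernel. By~(\ref{eq:boson}),
\[
\n{\sR_i^*x}^4\le\n{\sR_i\sR_i^*x}^2\n x^2=\Big(q_i^{-2}\n{(\sR_i^*)^2x}^2+\frac{\n{\sR_i^*x}^2}{1-q_i^2}\Big)\n x^2 .
\]
Hence $\theta_m\le q_i^{-2}\theta_{m-1}+(1-q_i^2)^{-1}$. As $\theta_0=0$, we get $\theta_m\le Cq_i^{-2m}$; that is, $\n{W_ix}\le C\n x$ on $Z$.

Now apply Theorem~\ref{thm:diff}, on the cone $\CC'$, to the split column $(W_1,\dots,W_r)$. Its exponent is $e(\la,a)=\max_i(\phi_i(a)-\hbar(\la,\al_i))$. Up to negligible amounts,
\[
\dim V_\la\le\#\{a\in\CC'_\la\mid e(\la,a)\le C\log R\}=\#\CC_\la ,
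\]
because the points with $0<e\le C\log R$ lie in slabs. Thus $(M_\la)$ is an almost isomorphism.

The map $x\mapsto xv_\la$ intertwines $\sL_i$ with $F_i$, and multiplication by $g(\la-\nu(a))$ with $g$. It also intertwines
\[
\sL_i^*-q^{2(\la,\al_i)}k_i\sR_i^*
\]
with $F_i^*$, as one sees by induction on the height from (\ref{eq:boson}), (\ref{eq:mixed}) and~(\ref{eq:FF}). By Lemma~\ref{lem:pbw} these operators on $U^-$ are difference operators. By Theorem~\ref{thm:dual} every $\chi\in\A^\circ$ is a polynomial in the $F_i$, the $F_i^*$ and exponential polynomials $g$. Let $\tilde\chi$ be the corresponding difference operator. Then $\chi M_\la\delta_a=M_\la\tilde\chi_\la\delta_a$, unless $(\la,a)$ is at bounded distance from the boundary of $\CC$.
\end{proof}

Since $\dim V_\la$ is a polynomial of degree $N$ in $\la$, the theorem shows in particular that $\CC$ has non-empty interior.

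\section{The eigenvalues of the Laplacian}

{\slshape We keep the notation of Section~\ref{sec:model}.}

\begin{thm}\label{thm:main}
Let $(\Omega,d)$ be any calculus over $G_q$, let $k\ge0$ and put $n=\dim\ominv_k$. There are tropical functions $e_1,\dots,e_n$ on $P\times\Z^N$ and a function $s=o(|\la|)$ with the following property. Put
\[
\mm_\la(t)=\#\{(a,j)\mid a\in\CC_\la,\ e_j(\la,a)\le t\}.
\]
Then, for all large dominant $\la$ at distance at least $s$ from a fixed finite set of hyperplanes, and for all $t\in[-\infty,\infty)$,
\[
\mm_\la(t-s)-s|\la|^{N-1}\le\#\{\text{eigenvalues of }\nabla_k^\la\text{ in }[0,e^t]\}\le\mm_\la(t+s)+s|\la|^{N-1}.
\]
If the calculus is split, one can take $s=C\log|\la|$, and the $e_j$ are the exponents~(\ref{eq:exp}) of the $n\times n$ matrix $\tilde\nabla_k$. The same statements hold for the singular values of any invariant system with $n$ columns.
\end{thm}

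\begin{proof}
Let $X$ be an invariant system, and let $\tilde X$ be the matrix obtained by applying Theorem~\ref{thm:model} to its entries. Let $M'_\la$ be a uniformly bounded inverse of $M_\la$ modulo negligible rank. Modulo negligible rank, $X^\la=M_\la\tilde X_\la M'_\la$ and $\tilde X_\la=M'_\la X^\la M_\la$. The assertion for $X$ now follows from~(\ref{eq:pert}) and Theorem~\ref{thm:diff}. Since $\nabla_k^\la$ is positive, its singular values are its eigenvalues.
\end{proof}

The matrix $\nabla_k^\la$ has order $n\dim V_\la$, which is comparable to $|\la|^N$ on closed cones inside the open Weyl chamber. The exponents grow linearly with $\la$. Both errors in the theorem are therefore of relative size $s/|\la|$.

\begin{cor}\label{cor:split}
Let $(\Omega,d)$ be a split calculus.
\begin{enumerate}
\item There are integers $b_k$ such that, for generic $\la$,
\[
\dim\ker\nabla_k^\la=b_k\dim V_\la+O(|\la|^{N-1}\log|\la|).
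\]
\item For $\nabla_0$ one can take the exponent $e=2\max_j\deg\tilde\chi_j$.
\item For every regular dominant $\la$, the distribution of the numbers $m^{-1}\log\theta$, where $\theta$ runs over the eigenvalues of $\nabla_k^{m\la}$, converges weakly on $[-\infty,\infty)$ as $m\to\infty$. The limit is the mean of the images of normalised Lebesgue measure on the polytope $\{a\mid(\la,a)\in\CC\}$ under $n$ functions, each piecewise linear or identically $-\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
For Condition~1 take $t=-\infty$; then $b_k$ is the number of exponents equal to $-\infty$. For Condition~2 apply the theorem to the column $(\chi_j)$, using $\nabla_0=\sum_j\chi_j^*\chi_j$.

For Condition~3, repeat the proofs of Theorems~\ref{thm:model} and~\ref{thm:main} with the single parameter $y=m$. The difference operators restrict to the ray, since their denominators involve only $a$. The linear pieces of $\phi_i(a)-m\hbar(\la,\al_i)$ are non-zero because $\la$ is regular, so the slabs used there remain negligible. Every large $m$ is generic, and the result follows by counting lattice points in dilated polytopes.
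\end{proof}

\section{The Weyl law}

{\slshape In this section $D=\dim G$, and $\Gamma\subseteq\R^D$ is the cone of all $(\la,a,b)$ for which $(\la,a)$ and $(\la,b)$ belong to $\CC$. We apply Section~\ref{sec:diff} with one parameter $y\in\N$, with shifts in all of $\la,a,b$, with $\mu=\la-\nu(a)$, and with the cone defined by $(\la,a,b)\in\Gamma$ and $|\la|\le y$. We write $P_y$ for the projection of $\A$ onto $\bigoplus_{|\la|\le y}\A_\la$.}

\medskip
The operator $Q/\operatorname{Tr}_{V_\la}Q$ acts on vectors of weight $\la-\nu(b)$ by a scalar comparable to $e^{-2\ell_0(\la,b)}$, for a linear form $\ell_0$. Define
\[
\hat M_y\,\delta_{\la,a,b}=e^{\ell_0(\la,b)}\,c_{u_bv_\la,\,u_av_\la}\in P_y\A .
\]
By (\ref{eq:orth}) and Theorem~\ref{thm:model}, $(\hat M_y)$ is an almost isomorphism. Indeed, each generic $\la$ contributes a defect $O(y^{2N-1}\log y)$, and each of the $O(y^{r-1}\log y)$ other weights contributes $O(y^{2N})$.

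\begin{lem}\label{lem:mult}
For every differential operator $X$ there is a difference operator $\tilde X$, not involving $y$ and split if $X$ is split, such that $P_yX\hat M_y-\hat M_y\tilde X_y$ has negligible rank.
\end{lem}

\begin{proof}
A differential operator changes $\la$ by a bounded amount, and $P_y-P_{y-C}$ has rank $O(y^{D-1})$. The operators for which the lemma holds therefore form an algebra. By Theorem~\ref{thm:model} it contains the maps $a\mapsto\chi*a$. It remains to consider multiplication by a matrix coefficient of a fixed module $V=V_\eta$. Let $(w_j)$ be a weight basis of $V$, with weights $\eta_j$.

If all $(\la,\al_i)$ exceed a suitable constant, then $V_\la\ot V\cong\bigoplus_jV_{\la+\eta_j}$. Moreover, the weight spaces of $V_\la\ot V$ at a fixed distance from $\la$ then have bases of vectors $u_av_\la\ot w_j$, indexed independently of $\la$. Call a function of $\la$ \emph{rational} if it is a rational function of the real variables $q^{(\la,\al_i)}$. By the formulas at the end of the proof of Theorem~\ref{thm:model}, the action of the generators and the inner product are rational in these bases. By Cramer's rule and Gram--Schmidt orthogonalisation, we can choose pairwise orthogonal highest weight vectors $\xi_j$, of weights $\la+\eta_j$, with rational coordinates. This construction is valid outside the zeros of a non-zero rational function, so the weights we have excluded contribute negligibly.

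Let $\pi_j\colon V_\la\ot V\to V_{\la+\eta_j}$ be the adjoint of the intertwiner that sends $v_{\la+\eta_j}$ to $\xi_j$. Then $\sum_j\n{\xi_j}^{-2}\pi_j^*\pi_j=1$, so that
\begin{equation}\label{eq:CG}
c_{w,v}\,c_{w',v'}=\sum_j\n{\xi_j}^{-2}\,c_{\pi_j(w\ot w'),\,\pi_j(v\ot v')}
\end{equation}
for $v,w\in V_\la$ and $v',w'\in V$. Also $\pi_j(v_\la\ot w_l)=x_{jl}v_{\la+\eta_j}$, where $x_{jl}\in U^-$ has the fixed weight $\eta_l-\eta_j$. The element $x_{jl}$ is rational in $\la$, since it is determined by the inner products $\ip{v_\la\ot w_l}{u_a\xi_j}$.

For $x\in U^-$ we have, in Sweedler's notation, $xv_\la\ot v'=\sum x_{(1)}\cdot(v_\la\ot\kappa(x_{(2)})v')$. Hence (\ref{eq:coprod}) gives
\[
\pi_j(xv_\la\ot v')=\sum_a\n{u_a}^{-2}(\sR_{u_a}^*x)\,K_{\nu(a)}\,\pi_j(v_\la\ot\kappa(u_a)v').
\]
Only a fixed finite set of $a$ contributes, because $V$ is finite dimensional. The right side is thus $(Tx)v_{\la+\eta_j}$, where $T$ is a finite combination of operators $\sR_u\sR_{u_a}^*$ with rational coefficients. By Lemma~\ref{lem:pbw}, $T$ is a split difference operator. Use this in both arguments of~(\ref{eq:CG}). The factor $e^{\ell_0}$ only multiplies each shift by a constant, so the lemma holds for right multiplication by $c_{w',v'}$.

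For left multiplication, argue in the same way with $V\ot V_\la$, the identity $v'\ot xv_\la=\sum x_{(2)}\cdot(\kappa^{-1}(x_{(1)})v'\ot v_\la)$ and the second formula in~(\ref{eq:coprod}). The element $K_\nu$ in that formula acts on each weight vector of $V$ by the exponential of a linear form in $\nu$.
\end{proof}

We call a system $X$ with $n$ columns \emph{subelliptic} if there is $\delta>0$ such that
\[
\n{Xf}^2+\n f^2\ge c\sum_\la e^{2\delta|\la|}\n{f_\la}^2,\qquad f=\sum_\la f_\la\in\A^n .
\]
The eigenvalues of the quantum Casimir elements grow exponentially in $|\la|$, so this says that $X$ controls some positive power of a Casimir operator. For $\nabla_k$ it says that the least eigenvalue of $1+\nabla_k^\la$ is at least $ce^{\delta|\la|}$.

Every system is adjointable on $\A^n$, and hence closable. If $X$ is subelliptic, the absolute value of its closure has compact resolvent, and we call its eigenvalues the singular values of $X$.

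We normalise volume so that $P\times\Z^N\times\Z^N$ has covolume one. If $e$ is tropical of period $m$, the volume of a set defined by $e\le1$ means the average of the volumes obtained from the $m^D$ functions that represent $e$ on the cosets.

\begin{thm}\label{thm:weyl}
Let $X$ be any system of differential operators on $G_q$ with $n$ columns. There are tropical functions $e_1,\dots,e_n$ on $P\times\Z^N\times\Z^N$ with the following properties.
\begin{enumerate}
\item For each $T>0$, with $y=\lceil Tt\rceil$ and $t\to\infty$,
\[
\nn(P_yXP_y,t)=c_T\,t^D+o(t^D),\qquad c_T=\sum_j\operatorname{vol}\{x\in\Gamma\mid|\la|\le T,\ e_j(x)\le1\},
\]
where $P_yXP_y$ is taken with domain $P_y\A^n$.
\item If $X$ is subelliptic, then $c_\infty=\sum_j\operatorname{vol}\{x\in\Gamma\mid e_j(x)\le1\}$ is finite and positive, and the number $\mathcal N(\Lambda)$ of singular values of $X$ not exceeding $\Lambda$ satisfies
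\[
\mathcal N(\Lambda)=c_\infty(\log\Lambda)^{\dim G}+o\big((\log\Lambda)^{\dim G}\big).
\]
\item If $X$ is split, the $e_j$ have period one and both remainders are $O(t^{D-1}\log t)$, where $t=\log\Lambda$ in Condition~2.
\end{enumerate}
If $X$ is invariant, in particular if $X=\nabla_k$, one can take the functions $e_j(\la,a)$ of Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:mult} to the entries of $X$, and Theorem~\ref{thm:diff} to the resulting matrix $\tilde X$. The functions $e_j$ do not involve $y$, since $\tilde X$ does not. If $X$ is invariant, $\tilde X$ is the matrix used in Theorem~\ref{thm:main}, and the same factorisations serve.

By~(\ref{eq:pert}), up to an error $O(st^{D-1})$ the number $\nn(P_yXP_y,t)$ lies between the numbers of pairs $(x,j)$, with $x$ a lattice point of $\Gamma$, for which $|\la|\le y$ and $e_j(x)\le t\mp s$. On each coset these conditions define a finite union of convex polytopes of diameter $O(t)$. By homogeneity, both numbers are $c_Tt^D+O(st^{D-1})$. This proves Condition~1, with the remainder claimed in Condition~3.

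Choose $C$ so that $X$ changes $|\la|$ by at most $C$. Then $XP_{y-C}=P_yXP_{y-C}$, and therefore
\[
\nn(X,t)\ge\nn(P_yXP_y,t)-O(y^{D-1}).
\]
Suppose now that $X$ is subelliptic, that $T>1/\delta$ and that $y\ge Tt$. If $\n{Xf}\le e^t\n f$, then
\[
\n{(1-P_y)f}^2\le c^{-1}e^{-2\delta y}(1+e^{2t})\n f^2 .
\]
Hence $\n f\le2\n{P_yf}$ for large $t$. Since $P_{y-C}XP_yf=P_{y-C}Xf$, we obtain
\[
\nn(X,t)\le\nn(P_yXP_y,t+\log2)+O(y^{D-1}).
\]
Thus $\nn(X,t)=c_Tt^D+O(st^{D-1})$ for every $T>1/\delta$. In particular $c_T$ is constant for these $T$, and so equals $c_\infty$. It is positive because $\Gamma$ has non-empty interior and $e_j\le1$ near the origin. By the variational principle, $\nn(X,t)\le\mathcal N(e^t)\le\nn(X,t+1)$, which completes the proof.
\end{proof}

For the Casimir operator of $SU_q(2)$ the counting function has jumps of order $(\log\Lambda)^2$. The power of $t$ in Condition~3 therefore cannot be lowered in general.

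Subelliptic Laplacians are plentiful. The operator $\nabla_0$ is subelliptic whenever the span of $\varepsilon$ and the tangent space contains a quantum Casimir element. Every tangent space is contained in such a one, since $\A^\circ$ is a union of finite-dimensional $*$-invariant subcoalgebras; see~\cite[Section~14.1]{KS} for the passage from tangent spaces to calculi.

We end the section with a consequence for the question, discussed in~\cite{KMT}, of relating these calculi to Connes' framework. Taking logarithms to obtain bounded commutators is a device used for twisted spectral triples in~\cite{GMR}. Recall that the right multiplications $\sR_b$, for $b\in\A$, form a $*$-algebra of bounded operators on the completion $L^2(G_q)$ of $\A$. This algebra is isomorphic to $\A$, by means of the modular group and the unitary co-inverse.

\begin{cor}
If $\nabla_0$ is subelliptic, then $\log(1+\nabla_0)$ defines a regular spectral triple for this representation of $\A$, and its $j$th eigenvalue is asymptotic to $(j/c_\infty)^{1/\dim G}$.
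\end{cor}

\begin{proof}
Put $B=(1+\nabla_0)^{1/2}$, so that $\n{Ba}^2=\n a^2+\sum_j\n{\chi_j*a}^2$. By~(\ref{eq:leibniz}), $B\sR_bB^{-1}$ is bounded for every $b$. Taking adjoints, so is $B^{-1}\sR_bB$. By the three lines theorem $B^z\sR_bB^{-z}$ is uniformly bounded for $|\operatorname{Re}z|\le1$. Cauchy's estimates at $z=0$ show that all iterated commutators of $\log B$ with $\sR_b$ are bounded. The eigenvalue asymptotics are those of Theorem~\ref{thm:weyl}.
\end{proof}

This operator is positive, so the triple records the dimension but has trivial $K$-homology class.

\section{Calculi over quantum $SU(2)$}

For $G=SU(2)$ we regard $\la$ as a non-negative integer. The cone $\CC$ is given by $0\le a\le\la$, and the difference operators of Theorem~\ref{thm:model} are $Ku_a=q^{\la-2a}u_a$ and
\[
Fu_a=\frac{q^{-a}}{1-q^2}\,u_{a+1},\qquad F^*u_a=\frac{q^{1-a}(1-q^{2a})(1-q^{2(\la-a+1)})}{1-q^2}\,u_{a-1}.
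\]
On $\CC$, the elements $F$ and $F^*$ have degree $\hbar a$, the elements $E$ and $E^*$ have degree $\hbar(\la-a)$, and $K$ has degree $\hbar(2a-\la)$. The Casimir element $C_q=FE+(qK+q^{-1}K^{-1})/(q-q^{-1})^2$ has degree $\hbar\la$.

Woronowicz's three-dimensional calculus has tangent space spanned by $E$, $E^*$ and $K^{-2}-1$. Corollary~\ref{cor:split} gives the exponent
\[
e(\la,a)=2\hbar\max(\la-a,\ 2\la-4a)
\]
for $\nabla_0$. This agrees with the exact eigenvalues $\nu_k$ of~\cite[Section~8]{KMT}, which are comparable to $q^{-2\max(m+k,\,4k)}$, where $\la=2m>0$ and $a=m-k$. The exponent vanishes on the ray $a=\la$, so $c_\infty$ is infinite. Correspondingly, the eigenvalues $\nu_{-m}$ stay bounded and the resolvent is not compact. Some hypothesis such as subellipticity is therefore needed in Condition~2 of Theorem~\ref{thm:weyl}, while Theorem~\ref{thm:main} applies without it.

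For an example in which the Laplacian is not diagonal in the weight basis, put $Y=E+E^*$, so that $\Delta Y=Y\ot K^{-1}+1\ot Y$. For $l\ge1$, the elements
\[
C_q-\varepsilon(C_q),\quad F,\quad F^*,\quad K-1,\quad Y,\ Y^2,\ \dots,\ Y^l
\]
span the tangent space of a split calculus whose Laplacian $\nabla_0$ is subelliptic. Its exponent is $2\hbar\max(\la,\,l(\la-a))$. The set where this is at most $2\hbar$ has volume $\int_0^1\la\min(\la,1/l)\,d\la$. Hence, for every choice of inner product on $\ominv_1$,
\[
\mathcal N(\Lambda)=\frac{3l^2-1}{6l^3}\Big(\frac{\log\Lambda}{2\hbar}\Big)^3+O\big((\log\Lambda)^2\log\log\Lambda\big).
\]

\section{Appendix: the dual Hopf algebra}

We prove Theorem~\ref{thm:dual} by localising to the big cell, in the manner of~\cite[Chapter~9]{Jo}. We use the following result of M.~Yakimov~\cite[Theorem~1.6]{Ya}, valid whenever $q$ is not a root of unity: every maximal ideal of $\A$ is the kernel of evaluation at a point of the complexified maximal torus.

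Choose weight bases $(y_i)$ of $U^-$ and $(x_j)$ of $U^+$, of weights $-\nu_i$ and $\nu'_j$, with $y_0=x_0=1$. For $\la\in P$ define a functional on $U$ by
\[
b_{ij}^\la(y_kK_\mu x_l)=\delta_{ik}\delta_{jl}\,q^{(\la,\mu)},
\]
and put $c^\la=b_{00}^\la$. The formulas for $\Delta$ show that the span $\B$ of these functionals is an algebra, and that
\begin{equation}\label{eq:cell}
b_{i0}^\la b_{0j}^{\la'}=b_{ij}^{\la+\la'},\qquad c^\la b_{ij}^{\la'}=q^{(\la,\nu_i)}b_{ij}^{\la+\la'}=q^{(\la,\nu_i+\nu'_j)}b_{ij}^{\la'}c^\la .
\end{equation}
The algebra $\B$ contains $\A$, since for $v$ of weight $\xi$ we have
\begin{equation}\label{eq:expand}
c_{w,v}=\sum_{i,j}\ip{y_ix_jv}w\,b_{ij}^{\xi+\nu'_j}.
\end{equation}
If all $(\la,\al_k)$ are large, then $y\mapsto yv_\la$ is injective on a given weight space of $U^-$. Consequently $b_{i0}^\la$ and $b_{0j}^\la$ are then matrix coefficients, of the forms $c_{w,v_\la}$ and $c_{v_\la,v}$. By~(\ref{eq:cell}), every element of $\B$ can be written $(c^\rho)^{-m}a$ with $a\in\A$. Thus $\B$ is the ring of left fractions of $\A$ with respect to the powers of $c^\rho=c_{v_\rho,v_\rho}$.

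Let $\chi$ be a matrix coefficient of a finite-dimensional representation $\pi$ of $\A$. The element $c^\rho$ vanishes at no point of the torus, so $\pi(c^\rho)$ is invertible by Yakimov's theorem. Hence $\pi$, and with it $\chi$, extends to $\B$. Conjugation by $\pi(c^\rho)$ has finitely many eigenvalues, and it multiplies $\pi(b_{ij}^\la)$ by $q^{(\rho,\nu_i+\nu'_j)}$. Therefore the functions $g_{ij}(\la)=\chi(b_{ij}^\la)$ vanish for all but finitely many pairs $(i,j)$. Each is an exponential polynomial, because $b_{ij}^\la=q^{-(\la,\nu_i)}c^\la b_{ij}^0$ and $\la\mapsto\pi(c^\la)$ is a finite-dimensional representation of $P$. Finally, (\ref{eq:expand}) gives $\chi=\sum_{i,j}y_ig_{ij}x_j$.\qed

\end{document}
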